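\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\def\Mb{\overline{\mathcal M}}
\def\Bun{\mathrm{Bun}}
\def\Mor{\mathrm{Mor}}
\def\vir{\mathrm{vir}}
\def\pt{\mathrm{pt}}
\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}

\begin{document}

\title[Tautological rings of stable maps to flag bundles]{The Tautological Rings of the Spaces of Stable Maps to Flag Bundles over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tautological classes on the Kontsevich spaces of sections of a $G/P$-bundle over a curve of any genus. For a general bundle, they are exactly the monodromy invariant classes. For every bundle, including the trivial one, they form a ring satisfying Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations.
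\end{abstract}

\maketitle

Oprea \cite{O} proved that all rational cohomology classes on the spaces of genus zero stable maps to $SL$ flag varieties are tautological. By Poincar\'e duality, Gromov--Witten invariants then detect every relation among these classes. He conjectured the same for all varieties $G/P$ and asked for a description of the relations. He also defined tautological systems in higher genus, and left their study open.

In higher genus, both generation and duality are in doubt. The moduli spaces are singular, have components of excess dimension, and carry nontautological classes. When the target is a point, duality for tautological classes is the subject of the Gorenstein conjectures \cite{Fa,P}, which are false \cite{PT,Pi}. For other targets, the closest results we know are those of Musta\c t\u a and Musta\c t\u a on the genus zero rings \cite{MM}, Bae's tautological relations in all genera \cite{Ba}, and Song's generators for the Vakil--Zinger spaces of genus one maps to projective space \cite{So}.

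We show that generation and duality both have exact analogues in every genus, and for every $G/P$, once the complex structure of the domain is fixed.

\subsection{The tautological rings}
Let $G$ be a connected semisimple complex group, $P$ a parabolic subgroup and $X=G/P$. Let $C$ be a smooth connected projective curve of genus $g$. A principal $G$-bundle $E$ on $C$ defines a flag bundle $X_E=E/P\to C$. For a class $\beta\in H_2(X_E,\mathbb Z)$ of degree one over $C$, put
$$M_n(E,\beta)=\Mb_{g,n}(X_E,\beta).$$
The domain of such a map is a copy of $C$, mapped as a section, together with trees of rational curves mapped into fibers. The virtual dimension is
$$d=\int_\beta c_1(T_{X_E/C})+(1-g)\dim X+n.$$
For trivial $E$ and $g\ge2$, these spaces are the fibers over $[C]\in\Mb_g$ of the usual spaces of genus $g$ stable maps to $X$.

We use the homological form of the definition in \cite[Appendix A]{O}.

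\begin{definition}\label{def}
For a smooth projective variety $V$, the tautological groups
$$RH_\star(\Mb_{h,n}(V,\gamma))\subset H_\star(\Mb_{h,n}(V,\gamma))$$
are the smallest system of subspaces which
\begin{itemize}
\item contains the classes $\prod_i ev_i^\star\alpha_i\cdot\psi_i^{a_i}\cap[\Mb_{h,n}(V,\gamma)]^{\vir}$, for $\alpha_i\in H^\star(V)$;
\item is preserved by forgetful pushforwards and by the gluing operations $gl_\star\Delta^!$.
\end{itemize}
We write $RH^k(M_n(E,\beta))=RH_{2d-k}(M_n(E,\beta))$.
\end{definition}

Not every class can be tautological. For instance, a general $SL_2$-bundle on a curve of odd genus has $2^g$ maximal line subbundles, and these are the points of one of our spaces. Only classes which persist as $E$ varies have a chance. To make this precise, call a family $\cE$ of $G$-bundles on $C$, parametrized by a smooth connected quasi-projective variety $S$, \emph{complete} if $S$ is a torsor under a connected linear group over an open substack of the moduli stack $\Bun_G$.

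\begin{theorem}\label{gen}
Let $\cE$ be a complete family. Over a dense open set $S^\circ\subset S$, the stacks $M_n(\cE_t,\beta)$ form a smooth proper family of relative dimension $d$, possibly empty. For $t\in S^\circ$, a rational cohomology class on $M_n(\cE_t,\beta)$ is tautological if and only if it is invariant under $\pi_1(S^\circ,t)$.
\end{theorem}

Our main result concerns arbitrary bundles, for which the moduli space may be singular, reducible and of the wrong dimension.

\begin{theorem}\label{dual}
Let $E$ be any $G$-bundle on $C$, and let $M=M_n(E,\beta)$.
\begin{itemize}
\item[(i)] Every tautological class has the form $a\cap[M]^{\vir}$ with $a\in H^\star(M)$. The rule
$$(a\cap[M]^{\vir})\cdot(b\cap[M]^{\vir})=ab\cap[M]^{\vir}$$
makes $RH^\star(M)$ a graded ring, and $RH^k(M)$ carries a pure Hodge structure of weight $k$. These structures depend only on the topological type of $E$.
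\item[(ii)] If $[M]^{\vir}\ne0$ in homology, the ring is Gorenstein. That is, the degree identifies $RH^{2d}(M)$ with $\QQ$, and the pairings
$$RH^k(M)\times RH^{2d-k}(M)\to\QQ$$
are perfect.
\item[(iii)] There is a class $\ell\in RH^2(M)$ such that $\ell^{d-k}:RH^k(M)\to RH^{2d-k}(M)$ is an isomorphism for all $k\le d$, and the Hodge--Riemann relations hold on the primitive classes.
\end{itemize}
\end{theorem}

The degree of a zero dimensional tautological class is a polynomial in descendent invariants. Part (ii) therefore says that \emph{Gromov--Witten invariants detect every homological relation among the tautological classes}, in all genera. In genus zero this follows formally from generation. In higher genus it does not: we will exhibit a nontautological class of the form $a\cap[M]^{\vir}$ for the target $C\times\PP^1$.

\subsection{Idea of the proof}
We let the bundle vary. The spaces $M_n(\cE_s,\beta)$ fit together into a smooth stack $Y$ over $S$, and we show that the lowest weight cohomology of $Y$ is tautological. The induction over the boundary is that of Getzler \cite{Ge} and Oprea \cite{O}. For the open stratum, Oprea uses Quot schemes. We use instead that the open stratum of $Y$ is, up to a torsor and the markings, open in the stack of $P$-bundles. The Atiyah--Bott theorem then applies in every genus and every Lie type.

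Deligne's invariant cycle theorem now gives Theorem \ref{gen}. The invariant part of the cohomology of a smooth fiber inherits duality and positivity, so Theorem \ref{dual} holds for general $E$. For special $E$ we use two opposite inclusions. Homological relations persist under specialization, while intersection numbers are constant and so prevent new relations from appearing.

The stack $Y$ is a version of the stable map compactification of $\Bun_P$, studied for Borel subgroups by Campbell \cite{Ca}. Deforming to a general bundle in order to interpret Gromov--Witten invariants is an idea used by Holla \cite{Ho}.

\medskip
\noindent{\bf Conventions and remarks.}
\begin{itemize}
\item[(i)] We work over $\mathbb C$, with rational coefficients. On a smooth Deligne--Mumford stack we identify cohomology with Borel--Moore homology.
\item[(ii)] Topological types of $P$-bundles on $C$ are indexed by $\pi_1(P)$, which is an extension of $\pi_1(G)$ by $H_2(X,\mathbb Z)$. Pulling back the $P$-bundle $E\to X_E$ along continuous sections identifies the classes $\beta$ with the elements of $\pi_1(P)$ lying over the type of $E$. Thus $\beta$ makes sense for all bundles of that type.
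\item[(iii)] We need generation in genus zero for all $G/P$, and we prove it as an intermediate step (Proposition \ref{tails}). No theorem of \cite{O} on stable maps is assumed.
\item[(iv)] The curve $C$ is fixed throughout. We do not treat moving domains. In particular, we say nothing about the conjecture of Levine and Pandharipande on pushforwards to $\Mb_{g,n}$, for which see \cite{MR}.
\end{itemize}

\subsection{Plan of the paper}
Section 1 sets up the universal moduli spaces and the Hodge theory. Section 2 proves Theorem \ref{gen}. Section 3 proves Theorem \ref{dual} and gives an application and an example. Section 4 contains some questions.

\section{Generalities about the universal spaces}

\subsection{Complete families}
The components of $\Bun_G$ are smooth and are indexed by $\pi_1(G)$. Every open substack of finite type in a component is the quotient of a smooth quasi-projective variety by a general linear group. Hence any two bundles of the same topological type belong to a common complete family.

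Fix a complete family $\cE$ on $C\times S$, and put $\cX=\cE/P$. For a class $\beta$ of degree one over $C$, and for a fiber class $\gamma\in H_2(X,\mathbb Z)$, consider the relative moduli stacks
$$Y_{n,\beta}=\Mb_{g,n}(\cX/S,\beta),\qquad W_{n,\gamma}=\Mb_{0,n}(\cX/S,\gamma).$$
We also allow arbitrary finite marking sets. These are Deligne--Mumford stacks, proper over $S$, whose coarse spaces are projective over $S$ \cite{FP}.

The second stack is $\cE\times^G\Mb_{0,n}(X,\gamma)$, so it is smooth over $S$. Let $Z_{J,\gamma}$ be the fiber of
$$ev_\bullet:\Mb_{0,J\cup\bullet}(X,\gamma)\to X$$
over the base point $o$. It is smooth and proper, by homogeneity. The evaluation map
\begin{equation}\label{bundle}
ev_\bullet:W_{J\cup\bullet,\gamma}=\cE\times^PZ_{J,\gamma}\longrightarrow\cX
\end{equation}
is a fiber bundle with connected structure group. We choose a point of $\cE$. This identifies $X$ with a fiber of $\cX\to C\times S$, and each $Z_{J,\gamma}$ with a fiber of \eqref{bundle}.

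\begin{lemma}\label{smooth}
The stack $Y_{n,\beta}$ is smooth of pure dimension $d+\dim S$.
\end{lemma}

\begin{proof}
Let $\mathfrak S_n$ be the stack of $n$-pointed prestable curves $\Sigma$ of genus $g$ with a degree one map $p:\Sigma\to C$. It is smooth of dimension $n$, with charts given by the Fulton--MacPherson spaces of $C$ \cite{FM}.

Let $\sigma:\Sigma\to X_E$ be a point of $Y_{n,\beta}$, where $E=\cE_s$, and put $T=\sigma^\star T_{X_E/C}$. Once infinitesimal deformations of $(\Sigma,p)$ and of $s$ are given, the obstruction to deforming $\sigma$ lies in $H^1(\Sigma,T)$. Changing the deformation of $s$ changes the obstruction through the map
$$T_sS\to H^1(C,\operatorname{ad}E)=H^1(\Sigma,p^\star\operatorname{ad}E)\to H^1(\Sigma,T).$$
The first arrow is onto because $S\to\Bun_G$ is smooth. The equality holds because $Rp_\star\cO_\Sigma=\cO_C$. The last arrow is onto because $p^\star\operatorname{ad}E\to T$ is a surjection of sheaves on a curve. Hence $Y_{n,\beta}\to\mathfrak S_n$ is smooth, of relative dimension $\dim S+\chi(T)=\dim S+d-n$.
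\end{proof}

Let $Y^\circ_{n,\beta}$ be the open locus where the domain is irreducible. Its complement is covered by finitely many gluing maps
\begin{equation}\label{glue}
gl:Y_{I\cup\bullet,\beta-\gamma}\times_{\cX}W_{J\cup\bullet,\gamma}\to Y_{n,\beta},\qquad I\sqcup J=\{1,\dots,n\}.
\end{equation}
By Lemma \ref{smooth} and \eqref{bundle}, their sources are smooth of dimension $\dim Y_{n,\beta}-1$. In particular, $Y^\circ_{n,\beta}$ is dense.

\subsection{The universal tautological system}
Let $A\subset H^\star(\cX)$ be the image of $H^\star(C)\otimes H^\star(BP)$, where the second factor maps to the characteristic classes of the $P$-bundle $\cE\to\cX$. The map $H^\star(BP)\to H^\star(X)$ is onto by Borel's theorem. By Leray--Hirsch, $A$ surjects onto $H^\star(X_E)$ for every member $E$ of the family.

Let $R^\star(Y_{n,\beta})$ and $R^\star(W_{n,\gamma})$ be the smallest system of subspaces of cohomology with the following two properties. It contains the monomials $\prod_i ev_i^\star\alpha_i\cdot\psi_i^{a_i}$ with $\alpha_i\in A$. It is preserved by forgetful pushforwards and by the operations
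$$(a,b)\mapsto gl_\star(a\boxtimes b).$$
Here $gl$ is a map \eqref{glue} or its analogue for two stacks $W$, and $a\boxtimes b$ is the product of the pullbacks to the fibered product.

For $s\in S$, write $M_s=M_n(\cE_s,\beta)$ and define
$$\rho_s:H^k(Y_{n,\beta})\to H_{2d-k}(M_s),\qquad\rho_s(a)=a|_{M_s}\cap[M_s]^{\vir}.$$

\begin{lemma}\label{restrict}
The map $\rho_s$ is the refined Gysin pullback along $\{s\}\hookrightarrow S$. It carries $R^\star(Y_{n,\beta})$ onto $RH^\star(M_s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{smooth}, the relative virtual class of $Y_{n,\beta}$ is its fundamental class. The first assertion is then base change for virtual classes \cite{BF}. The same holds for the stacks $W$.

Consider a dual graph which contributes to $RH^\star(M_s)$ in Definition \ref{def}. Exactly one vertex has degree one over $C$, and its genus is at least $g$. So the graph is a tree, and the other vertices have genus zero and carry fiber classes. Gluing along a tree is an iteration of gluings along one edge. Thus Definition \ref{def} involves only the fibers over $s$ of the stacks $Y$ and $W$, and of the maps used to define $R^\star$.

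Since $A\to H^\star(X_{\cE_s})$ is onto, $\rho_s$ carries the generating monomials onto those of Definition \ref{def}. It commutes with proper pushforwards. Finally, because \eqref{bundle} is smooth, $\rho_s(a\boxtimes b)$ equals $\Delta^!(\rho_sa\times\rho_sb)$ up to sign. So the generators and the operations of the two systems correspond.
\end{proof}

\subsection{The lowest weight piece}
For a smooth stack $\cN$ of finite type, the weights of $H^k(\cN)$ are at least $k$. We write
$$PH^k(\cN)=W_kH^k(\cN).$$
These \emph{pure} classes form a ring. They satisfy the K\"unneth formula and are preserved by pullbacks and proper pushforwards. The only Artin stacks we need are quotient stacks, which are handled by finite dimensional approximation, as in \cite[\S1.2]{O}.

\begin{fact}[Deligne \cite{D2}; see also \cite{CLP}]\label{open}
If $\cN^\circ\subset\cN$ is open, then $PH^k(\cN)\to PH^k(\cN^\circ)$ is onto. Suppose in addition that $\cN$ is Deligne--Mumford, and that $\cN\setminus\cN^\circ$ is the union of the images of finitely many proper maps $D_i\to\cN$, with $D_i$ smooth of dimension $\dim\cN-1$. Then the kernel is the sum of the images of the groups $PH^{k-2}(D_i)$.
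\end{fact}

\begin{fact}[compare {\cite[Fact 2]{O}}]\label{torsor}
If $\cN'\to\cN$ is a torsor under a connected linear group, then $PH^\star(\cN)\to PH^\star(\cN')$ is onto. For the group $\mathrm{Aff}=\mathbb G_m\ltimes\mathbb G_a$, the kernel is the ideal generated by the first Chern class of the associated line bundle.
\end{fact}

Indeed, a $\mathbb G_a$-torsor does not change cohomology. A $\mathbb G_m$-torsor is the complement of the zero section in a line bundle, so Fact \ref{open} and the Gysin sequence apply. In general one factors through $\cN'/B$, with $B$ a Borel subgroup. The pure cohomology of $\cN'/B$ is generated over that of $\cN$ by Chern classes of characters of $B$, and these vanish on $\cN'$.

\begin{fact}[\cite{D1,D2,Sa}]\label{invariant}
Let $\cN\to U$ be a smooth proper family of Deligne--Mumford stacks over a smooth connected variety, with coarse space projective over $U$. The cohomology of a fiber $\cN_t$ satisfies hard Lefschetz and the Hodge--Riemann relations with respect to an ample class. The restriction map
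$$PH^k(\cN)\to H^k(\cN_t)^{\pi_1(U,t)}$$
is onto.
\end{fact}

Here the coarse fibers are projective rational homology manifolds, and hard Lefschetz makes the Leray spectral sequence degenerate. This gives surjectivity from $H^k(\cN)$. Strictness of the weight filtration then gives surjectivity from $PH^k(\cN)$.

The operations defining $R^\star$ are morphisms of mixed Hodge structures, up to Tate twist, and $H^\star(C)\otimes H^\star(BP)$ is pure. Therefore each $R^k$ is a Hodge substructure of $PH^k$.

\section{Generators for the cohomology}

We prove that $R^\star(Y_{n,\beta})=PH^\star(Y_{n,\beta})$. Two lemmas handle the open strata and the boundary. We apply them first to the rational tails and then to $Y_{n,\beta}$.

\subsection{The stack of $P$-bundles}
For a connected linear group $K$, let $\Bun_K^\beta$ be the stack of $K$-bundles on $C$ of type $\beta\in\pi_1(K)$, with universal bundle $\mathcal F$. The \emph{Atiyah--Bott classes} are
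$$\int_Ca\cdot c(\mathcal F)\in H^\star(\Bun_K^\beta),\qquad a\in H^\star(C),\quad c\in H^\star(BK).$$

\begin{fact}[Atiyah--Bott \cite{AB}; see also \cite{HS,Te}]\label{AB}
For connected reductive $L$, the stack $\Bun_L^\beta$ is smooth and connected, and its cohomology ring is generated by the Atiyah--Bott classes. It is exhausted by open substacks of finite type whose complements have arbitrarily large codimension.
\end{fact}

\begin{lemma}\label{bunP}
The stack $\Bun_P^\beta$ is smooth and connected. For every open substack $\mathcal V$ of finite type, the ring $PH^\star(\mathcal V)$ is generated by the Atiyah--Bott classes.
\end{lemma}

\begin{proof}
Let $L$ be the Levi quotient of $P$. The central series of the unipotent radical factors $P\to L$ into surjections $P'\to P''$ whose kernels are linear representations $V$ of $P''$. Coherent sheaves on $C$ have no $H^2$, so $P''$-bundles lift to $P'$. Locally on the base, $\Bun_{P'}\to\Bun_{P''}$ is then the quotient $[K^1/K^0]$, where $K^0\to K^1$ is a complex of vector bundles computing the cohomology along $C$ of the bundle associated with $V$.

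Hence $q:\Bun_P^\beta\to\Bun_L^\beta$ is smooth and of finite type, and induces an isomorphism in cohomology over every open substack. It matches the Atiyah--Bott classes, since $H^\star(BL)=H^\star(BP)$. In particular $\Bun_P^\beta$ is smooth and connected.

Given $k$, choose an open substack $\mathcal V_L\supset q(\mathcal V)$ of finite type whose complement has codimension greater than $k$. Then
$$H^k(\Bun_L^\beta)=H^k(\mathcal V_L)=H^k(q^{-1}\mathcal V_L).$$
Now apply Fact \ref{AB}, and Fact \ref{open} to $\mathcal V\subset q^{-1}\mathcal V_L$.
\end{proof}

\subsection{Cohomology of the boundary}
Let $R^\star(Z_{J,\gamma})$ be the image of $R^\star(W_{J\cup\bullet,\gamma})$ under restriction to the chosen fiber of \eqref{bundle}.

\begin{lemma}\label{LH}
Suppose that $R^q(Z_{J,\gamma})=H^q(Z_{J,\gamma})$ for all $q\le m$. Let $\cN\to\cX$ be a morphism from a smooth Deligne--Mumford stack of finite type, and let $D=\cN\times_{\cX}W_{J\cup\bullet,\gamma}$. Then $PH^m(D)$ is spanned by the classes
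$$a\boxtimes b,\qquad a\in PH^{m-q}(\cN),\quad b\in R^q(W_{J\cup\bullet,\gamma}),\quad 0\le q\le m.$$
\end{lemma}

\begin{proof}
The map $D\to\cN$ is a fiber bundle with connected structure group. Its Leray spectral sequence has $E_2^{p,q}=H^p(\cN)\otimes H^q(Z_{J,\gamma})$. For $q\le m$, this group is spanned by products of permanent cycles coming from $H^p(\cN)$ and $R^q(W_{J\cup\bullet,\gamma})$. Therefore
$$\bigoplus_{q\le m}H^{m-q}(\cN)\otimes R^q(W_{J\cup\bullet,\gamma})\to H^m(D)$$
is onto. It is a morphism of mixed Hodge structures, so it remains onto on the parts of weight at most $m$.
\end{proof}

\subsection{Rational tails}

\begin{proposition}\label{tails}
For all $J$, $\gamma$ and $k$, we have $R^k(Z_{J,\gamma})=H^k(Z_{J,\gamma})$.
\end{proposition}

\begin{proof}
The forgetful and gluing maps which retain the marking $\bullet$ are locally trivial over $\cX$. Their pushforwards thus commute with restriction to the fibers of $ev_\bullet$. Write $Z=Z_{J,\gamma}$, and let $Z^\circ$ be the locus of irreducible domains. All cohomology of $Z$ is pure.

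\emph{The open stratum.} Let $\Mor$ be the variety of maps $f:\PP^1\to X$ of class $\gamma$ with $f(\infty)=o$. Choosing a coordinate on the domain, with $\bullet$ at infinity, gives an $\mathrm{Aff}$-torsor
$$\Mor\times\mathrm{Conf}_J(\mathbb A^1)\to Z^\circ.$$
The associated line bundle has first Chern class $\pm\psi_\bullet$. The configuration space is open in an affine space, so it has no pure cohomology in positive degree.

The quotient $[\Mor/P]$ is the quotient by $G$ of the variety of all maps $\PP^1\to X$ of class $\gamma$. It classifies $P$-bundles of type $\gamma$ on $\PP^1$ whose induced $G$-bundle is trivial. This condition is open, because $H^1(\PP^1,\cO)=0$. By Lemma \ref{bunP} for the curve $\PP^1$ and Fact \ref{torsor}, the ring $PH^\star(\Mor)$ is generated by the K\"unneth components of the classes $ev^\star c$ on $\PP^1\times\Mor$, with $c\in H^{>0}(BP)$. One component is the restriction to $\{\infty\}\times\Mor$, which is zero. The other is the pullback of the class $\kappa(c)$ on $Z^\circ$, obtained by integrating $ev^\star c$ over the fibers of the universal curve.

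By the second part of Fact \ref{torsor} and induction on the degree, $PH^\star(Z^\circ)$ is spanned by the monomials
\begin{equation}\label{mono}
\psi_\bullet^a\,\kappa(c_1)\cdots\kappa(c_m),\qquad c_j\in H^{>0}(BP).
\end{equation}
Add $m$ new markings, and let $\pi$ forget them. The difference $\psi_\bullet-\pi^\star\psi_\bullet$ is a sum of boundary divisors on which $\bullet$ and some new marking $j$ lie on a contracted subcurve. On such a divisor $ev_j$ is constant, so $ev_j^\star c_j$ vanishes. Moreover, over $Z^\circ$, the space with the new markings maps birationally to the $m$-th fibered power of the universal curve. It follows that \eqref{mono} is the restriction of
$$\pi_\star\Big(\psi_\bullet^a\prod_{j=1}^mev_j^\star c_j\Big)\in R^\star(Z).$$
Thus $R^\star(Z)$ surjects onto $PH^\star(Z^\circ)$.

\emph{The boundary.} We argue by induction on $k$, for all $J$ and $\gamma$ at once. The complement of $Z^\circ$ is covered by the smooth stacks
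$$D=Z_{J_1\cup\circ,\gamma_1}\times_{\cX}W_{J_2\cup\circ,\gamma_2},\qquad J=J_1\sqcup J_2,\quad\gamma=\gamma_1+\gamma_2,$$
glued along the marking $\circ$. They have dimension $\dim Z-1$. By the first step and Fact \ref{open}, any class in $H^k(Z)$ differs from an element of $R^k(Z)$ by pushforwards from the groups $H^{k-2}(D)$. By induction and Lemma \ref{LH}, these groups are spanned by classes $a\boxtimes b$ with both $a$ and $b$ in $R^\star$. Their pushforwards lie in $R^k(Z)$.
\end{proof}

\subsection{The universal space}

\begin{proposition}\label{universal}
The stack $Y_{n,\beta}$ is connected or empty, and $R^\star(Y_{n,\beta})=PH^\star(Y_{n,\beta})$. In particular, $R^\star(Y_{n,\beta})$ is a ring.
\end{proposition}

\begin{proof}
A $G$-bundle together with a section of its flag bundle is the same thing as a $P$-bundle. Hence
$$Y^\circ_{n,\beta}=\big(S\times_{\Bun_G}\Bun_P^\beta\big)\times\mathrm{Conf}_n(C).$$
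Since the family is complete, the first factor is a torsor under a connected linear group over an open substack of $\Bun_P^\beta$. That substack is of finite type because $Y_{n,\beta}$ is. By Lemma \ref{bunP}, the dense open set $Y^\circ_{n,\beta}$ is connected or empty.

By Lemma \ref{bunP} and Facts \ref{open} and \ref{torsor}, the ring $PH^\star(Y^\circ_{n,\beta})$ is generated by $H^\star(C^n)$ and by the classes $\int_Cev^\star\alpha$ with $\alpha\in A$. Over $Y^\circ_{n,\beta}$, the stack $Y_{n+m,\beta}$ maps birationally to $Y^\circ_{n,\beta}\times C^m$, compatibly with the evaluation maps. So each monomial in these generators is, up to sign, the restriction of a class
$$\pi_\star\big(ev_1^\star\alpha_1\cdots ev_{n+m}^\star\alpha_{n+m}\big),\qquad\alpha_i\in A,$$
where $\pi$ forgets the last $m$ markings. Therefore $R^\star(Y_{n,\beta})$ surjects onto $PH^\star(Y^\circ_{n,\beta})$.

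We now prove $R^k=PH^k$ by induction on $k$, for all $n$ and $\beta$ at once. By Fact \ref{open}, it suffices to treat the pushforward of a class in $PH^{k-2}(D)$, where $D$ is the source of a map \eqref{glue}. By Proposition \ref{tails} and Lemma \ref{LH}, we may take this class to be $a\boxtimes b$, with $b\in R^\star(W_{J\cup\bullet,\gamma})$ and with $a$ pure of degree at most $k-2$. By induction $a\in R^\star(Y_{I\cup\bullet,\beta-\gamma})$. Hence $gl_\star(a\boxtimes b)\in R^k(Y_{n,\beta})$.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
From now on we write $Y=Y_{n,\beta}$. By Lemma \ref{smooth} and generic smoothness, $Y\to S$ is smooth of relative dimension $d$ over a dense open set $S^\circ$. For $t\in S^\circ$, the virtual class of $M_t$ is its fundamental class, and $\rho_t$ is restriction in cohomology. By Facts \ref{open} and \ref{invariant}, both maps in
\begin{equation}\label{onto}
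R^\star(Y)=PH^\star(Y)\to PH^\star(Y|_{S^\circ})\to H^\star(M_t)^{\pi_1(S^\circ,t)}
\end{equation}
are onto. By Lemma \ref{restrict}, the image of the composition is $RH^\star(M_t)$. \qed

\section{Duality for the tautological rings}

\subsection{General bundles}
Let $t\in S^\circ$. Let $\ell\in PH^2(Y)$ be the class of a relatively ample line bundle on the coarse space. Monodromy commutes with multiplication by $\ell$. So the hard Lefschetz isomorphisms and the Lefschetz decomposition of $H^\star(M_t)$ restrict to the invariant subring, which is $RH^\star(M_t)$.

By \eqref{onto}, this subring is a Hodge substructure. The Hodge--Riemann relations therefore restrict to its primitive parts. In particular, the Lefschetz form is nondegenerate on each primitive part. The Lefschetz decomposition is orthogonal, so we conclude:
\begin{equation}\label{nondeg}
\text{the intersection pairing on $RH^\star(M_t)$ is nondegenerate.}
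\end{equation}

\subsection{Specialization}

\begin{lemma}\label{spec}
Every point $s\in S$ has an analytic neighborhood $U$ with the following properties.
\begin{itemize}
\item[(i)] The map $H_\star(M_s)\to H_\star(Y|_U)$ is injective.
\item[(ii)] For $a\in H^\star(Y)$, the image of $\rho_t(a)$ in $H_\star(Y|_U)$ is independent of $t\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
By properness, $H^\star(M_s)$ is the direct limit of the groups $H^\star(Y|_U)$ over balls $U$ centered at $s$. It is finite dimensional, so $H^\star(Y|_U)\to H^\star(M_s)$ is onto for small $U$. Dualizing gives (i).

Let $m=\dim S$. By Lemma \ref{restrict}, $[M_t]^{\vir}$ is the cap product of $[Y|_U]$ with the pullback of the orientation class in $H^{2m}(U,U\setminus t)$. Its image in $H_{2d}(Y|_U)$ is thus Poincar\'e dual to the pullback of the generator of $H_c^{2m}(U)$. This does not depend on $t$. Capping with $a$ gives (ii).
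\end{proof}

\subsection{Proof of Theorem \ref{dual}}
By Lemma \ref{spec}(ii), the pairing
$$\langle a,b\rangle=\int_{[M_s]^{\vir}}ab,\qquad a,b\in R^\star(Y),$$
is independent of $s\in S$. Let $\mathcal I$ be its radical. This is an ideal in the ring $R^\star(Y)$. We claim that
\begin{equation}\label{kernel}
\ker\big(\rho_s:R^\star(Y)\to RH^\star(M_s)\big)=\mathcal I\qquad\text{for every }s\in S.
\end{equation}
The kernel is clearly contained in $\mathcal I$. Conversely, let $a\in\mathcal I$. Choose $U$ as in Lemma \ref{spec}, and a point $t\in U\cap S^\circ$. By \eqref{nondeg}, $\rho_t(a)=0$. By Lemma \ref{spec}(ii), $\rho_s(a)$ maps to zero in $H_\star(Y|_U)$. By Lemma \ref{spec}(i), $\rho_s(a)=0$. This proves \eqref{kernel}.

Together with Lemma \ref{restrict}, we obtain isomorphisms
$$RH^\star(M_s)\cong R^\star(Y)/\mathcal I\cong H^\star(M_t)^{\pi_1(S^\circ,t)}\qquad(s\in S,\ t\in S^\circ).$$
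The product in Theorem \ref{dual}(i) is well defined because the annihilator of $[M_s]^{\vir}$ is an ideal of $H^\star(M_s)$. It agrees with the product on $R^\star(Y)/\mathcal I$. Any two bundles of the same type lie in a complete family, so (i) follows.

Since $Y$ is connected or empty, $RH^0(M_s)$ is spanned by the virtual class. Together with \eqref{nondeg}, this gives (ii). Part (iii) was proved for the invariant subring in Section 3.1. \qed

\subsection{Log-concavity}
Here is a numerical consequence for the fixed domain invariants of $X$. Let $E$ be trivial and $n=0$, and assume $d\ge0$. Let $\pt\in H^2(C)$ be the point class.

\begin{corollary}
For nef divisor classes $h_1,h_2$ on $X$, the Gromov--Witten invariants
$$N_j=\big\langle\underbrace{\pt\cdot h_1,\dots,\pt\cdot h_1}_{j},\underbrace{\pt\cdot h_2,\dots,\pt\cdot h_2}_{d-j}\big\rangle^{C\times X}_{g,\beta}$$
are nonnegative and satisfy $N_j^2\ge N_{j-1}N_{j+1}$.
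\end{corollary}

\begin{proof}
By continuity, we may assume that the $h_i$ are ample. We view them in $H^2(BP)=H^2(X)$. Write $\kappa(\alpha)=\pi_\star ev^\star\alpha$ for the pushforward from the universal curve over $Y$, and put $x_i=\kappa(\pt\cdot h_i)$. Then $N_j=\int_{M_t}x_1^jx_2^{d-j}$ for $t\in S^\circ$.

For large $m$, the class $h_i+m\,\pt$ is ample on $X_{\cE_t}$. Hence
$$\kappa\big((h_i+m\,\pt)^2\big)=\kappa(h_i^2)+2m\,x_i$$
is nef on $M_t$, and so is $x_i$. Since $Y$ is connected, monodromy permutes the components of $M_t$ transitively, and they contribute equally to $N_j$. The Khovanskii--Teissier inequalities \cite[\S1.6]{La} on one component finish the proof.
\end{proof}

\subsection{A nontautological class in genus three}
One might hope that, at least for the trivial bundle, all classes $a\cap[M]^{\vir}$ are tautological. This would make Theorem \ref{dual}(ii) nearly formal. It is false.

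\begin{proposition}
Let $C$ be a nonhyperelliptic curve of genus $3$. Let $M$ be the space of unpointed genus $3$ stable maps to $C\times\PP^1$, of degree one over $C$ and degree two over $\PP^1$. There is a class $z\in H^2(M)$ such that $z\cap[M]^{\vir}$ is not tautological.
\end{proposition}

\begin{proof}
Take $G=SL_2$ and a complete family containing the trivial bundle. Sections in our class are line subbundles $L^{-1}\subset E$ with $\deg L=2$, and $d=2$.

Let $\cQ\to S$ be the Quot scheme of line subsheaves of degree $-2$, with universal subsheaf $\cL^{-1}$. Equivalently, $\cQ$ parametrizes effective divisors of class $\beta$ on the ruled surfaces $X_E$. It is smooth of dimension $\dim S+2$ by the argument of Lemma \ref{smooth}, since $\operatorname{ad}E\to L\otimes(E/L^{-1})$ is generically onto. Taking the image cycle of a stable map defines a proper surjection $Y\to\cQ$. It is an isomorphism over the locus of subbundles, whose preimage is $Y^\circ$.

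Let $\mathsf J=\operatorname{Pic}^2(C)$, with theta class $\theta$. Fix $p\in C$ and put $x=c_1(\cL|_{p\times\cQ})$. We omit pullbacks from the notation.

\emph{Step 1: $R^2(Y)/\mathcal I$ is spanned by $x$ and $H^2(\mathsf J)$.} By Lemma \ref{bunP} and Facts \ref{open} and \ref{torsor}, $R^2(Y)$ is spanned by these classes and by the boundary divisors. There is one irreducible divisor $\Delta_1$ with a tail of degree one. On the other boundary divisors, $E$ has a line subbundle of nonnegative degree. A general $E$ is stable, so the classes of those divisors lie in $\mathcal I$.

The universal section of $\cE\otimes\cL$ shows that $\int_Cc_2(\cE\otimes\cL)$ is represented on $Y$ by an effective divisor whose support is the whole boundary. On a fiber $M_t$, this class equals $\int_Cc_1(\cL)^2=4x-2\theta$. So $\Delta_1$ is a multiple of $4x-2\theta$ modulo $\mathcal I$.

\emph{Step 2: the virtual class.} Since $C$ has no pencil of degree two, the fiber of $\cQ$ at the trivial bundle is
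$$Q=\PP^1\times C^{(2)}.$$
It is smooth, as its tangent spaces $H^0(L)\oplus H^0(L|_D)$ have dimension three; here $L=\cO(D)$. The obstruction space at $(u,D)$ is $T_u\PP^1\otimes H^1(\cO(D))$. The second factor is the normal bundle of the theta divisor $C^{(2)}\subset\mathsf J$. Let $y$ be the point class of $\PP^1$. Since $Y\to\cQ$ is birational, the excess intersection formula shows that $[M]^{\vir}$ pushes forward to $(\theta+2y)\cap[Q]$.

\emph{Step 3: the class.} Let $\eta$ be the class of $p+C\subset C^{(2)}$. Then $x=\eta+y$ on $Q$, and on $C^{(2)}$ we have
$$\eta^2=1,\qquad\eta\theta=3,\qquad\theta^2=6.$$
Put $z=y-3\eta+\theta$. The class $\zeta=z\cap[M]^{\vir}$ pushes forward to
$$z\,(\theta+2y)=-3\,[\PP^1\times\pt]+3y\,(\theta-2\eta).$$
Its pairing with $x$ is $-3+3(3-2)=0$. It also pairs trivially with $H^2(\mathsf J)$, because $\theta-2\eta$ pushes forward to zero in $\mathsf J$ by Poincar\'e's formula. If $\zeta$ were tautological, Step 1 and Theorem \ref{dual} would force $\zeta=0$. But its pairing with $y$ is $-3$.
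\end{proof}

\section{Some open questions}

Theorem \ref{dual} characterizes the relations numerically, but it does not list them.

\begin{question}
Is there an explicit set of generators for the ideal $\mathcal I$? What are the dimensions of the groups $RH^k(M_n(E,\beta))$?
\end{question}

When the domain moves, duality fails already for constant maps \cite{PT}. It is natural to ask whether the moduli of curves are the only cause.

\begin{question}
Enlarge the tautological system of $\Mb_{g,n}(G/P,\beta)$ by allowing, as insertions, all cohomology classes pulled back from moduli spaces of stable curves. Is every numerically trivial class in the enlarged system zero in homology?
\end{question}

Our argument does not reach this case, since it requires a general bundle on each domain curve, varying with the curve.

\begin{thebibliography}{CLP}

\bibitem[AB]{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

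\bibitem[Ba]{Ba} Y. Bae, \emph{Tautological relations for stable maps to a target variety}, arXiv:1901.03290.

\bibitem[BF]{BF} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem[Ca]{Ca} J. Campbell, \emph{A resolution of singularities for Drinfeld's compactification by stable maps}, J. Algebraic Geom. 28 (2019).

\bibitem[CLP]{CLP} S. Canning, H. Larson, S. Payne, \emph{Extensions of tautological rings and motivic structures in the cohomology of $\Mb_{g,n}$}, Forum Math. Pi 12 (2024).

\bibitem[D1]{D1} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).

\bibitem[D2]{D2} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 44 (1974).

\bibitem[Fa]{Fa} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg, 1999.

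\bibitem[FM]{FM} W. Fulton, R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[FP]{FP} W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem[Ge]{Ge} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, in The moduli space of curves, Birkh\"auser, 1995.

\bibitem[HS]{HS} J. Heinloth, A. Schmitt, \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. 15 (2010).

\bibitem[Ho]{Ho} Y. Holla, \emph{Counting maximal subbundles via Gromov--Witten invariants}, Math. Ann. 328 (2004).

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MR]{MR} D. Maulik, D. Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem[MM]{MM} A. M. Musta\c t\u a, A. Musta\c t\u a, \emph{Tautological rings of stable map spaces}, arXiv:math/0607432.

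\bibitem[O]{O} D. Oprea, \emph{The tautological rings of the moduli spaces of stable maps to flag varieties}, J. Algebraic Geom. 15 (2006).

\bibitem[P]{P} R. Pandharipande, \emph{Three questions in Gromov--Witten theory}, Proceedings of the ICM, Beijing, 2002.

\bibitem[PT]{PT} D. Petersen, O. Tommasi, \emph{The Gorenstein conjecture fails for the tautological ring of $\Mb_{2,n}$}, Invent. Math. 196 (2014).

\bibitem[Pi]{Pi} A. Pixton, \emph{The tautological ring of $M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[So]{So} T. D. Song, \emph{Topology of the Vakil--Zinger moduli space}, arXiv:2602.16103.

\bibitem[Te]{Te} C. Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998).

\end{thebibliography}

\end{document}
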